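\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\def\rr{\mathbb{R}}
\def\eps{\varepsilon}
\def\E{\mathcal{E}}

\title[Nonlocal diffusion - convection]{A short proof of the large time asymptotics for a nonlocal diffusion - convection equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Ignat and Pazoto on the asymptotic profile of solutions of $u_t=J\ast u-u-a(|u|^{q-1}u)_x$, $q\geq 2$. The Hopf--Cole transform, applied to the nonlocal equation itself, reduces the problem to the central limit theorem. No compactness criterion is needed, and the data may change sign.
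\end{abstract}

\maketitle

\section{Introduction}

Hamer's model of a radiating gas \cite{Hamer} can be written as
\[
u_t+\Big(\frac{u^2}{2}\Big)_x=K\ast u-u,\qquad K(x)=\tfrac12e^{-|x|}.
\]
It is well posed in the class of entropy solutions \cite{LM}. Lauren\c{c}ot \cite{Lau} used Oleinik's inequality to show that, for large time, these solutions approach a source solution of the viscous Burgers equation. Rates in $L^1$ are studied in \cite{DFL}.

Ignat and Pazoto \cite{IP} treated the more general problem
\begin{equation}\label{gas}
\left\{
\begin{array}{ll}
u_t=J\ast u-u-a(|u|^{q-1}u)_x,& x\in\rr,\ t>0,\\[6pt]
u(0)=\varphi.
\end{array}
\right.
\end{equation}
Here $q\geq2$, $a\in\rr$, and $J$ is an even probability density with
\[
A=\frac12\int_\rr z^2J(z)\,dz<\infty .
\]
Our purpose is to give a simpler proof of their theorem, which reads as follows.

\begin{theorem}\label{asimp}
Let $\varphi\in L^1(\rr)\cap L^\infty(\rr)$ have integral $M$, and let $u$ be the entropy solution of \eqref{gas}. Put $b=a$ if $q=2$ and $b=0$ if $q>2$, and let $u_M$ be the solution of
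\begin{equation}\label{limit}
w_t-Aw_{xx}+b(|w|w)_x=0,\qquad w(0)=M\delta_0 .
\end{equation}
Then, for every $1\leq p<\infty$,
\begin{equation}\label{lim.t}
\lim_{t\to\infty}t^{\frac12(1-\frac1p)}\|u(t)-u_M(t)\|_{L^p(\rr)}=0.
\end{equation}
\end{theorem}

The function $u_M$ is explicit, see \eqref{uM}. The arXiv version of \cite{IP} misprints the exponent of $t$ with a minus sign, and \eqref{lim.t} is the intended, stronger statement. The proof there is written for continuous $J$, $a=1$ and nonnegative solutions, so that $|w|w=w^2$. We make none of these restrictions.

The proof in \cite{IP} passes to the limit in a family of rescaled equations. Since \eqref{gas} does not regularize, this requires a nonlocal Aubin--Lions lemma, built on the compactness theorems of Simon and of Bourgain, Brezis and Mironescu. It also requires a uniform estimate of the tails, the identification of the initial trace of the limit, and uniqueness for \eqref{limit}. Scaling and compactness are also the method of the related works \cite{IIS,II,CIP,EIQ}.

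None of these ingredients appears below. We work separately with $v=u^+$ and $v=u^-$. The Hopf--Cole transform of the primitive of $v$ is a subsolution of the \emph{linear} equation $W_t=J\ast W-W$, up to a negligible error (Proposition \ref{main}). The central limit theorem then gives the weak limit of $v$ in self-similar variables, and the energy inequality shows that the convergence is strong. Finally, $u^+u^-=0$ forces one of the two limits to vanish. The only estimate specific to the nonlocal operator is Lemma \ref{average}, a direct consequence of Plancherel's identity. It gives the decay of the solution, the bound on the error and the strong convergence.

The tools are classical. The transform is due to Hopf \cite{Hopf} and Cole \cite{Cole}, and is a standard device in the study of diffusion waves. The idea of applying it to jump dynamics before taking the diffusive limit goes back to G\"artner \cite{Gar}, for the exclusion process. Dembo and Tsai \cite{DT} used an approximate version for longer jumps. For $q>2$ the transform is the identity, and the convection is a perturbation in Duhamel's formula, as in \cite{EZ,IR}. The decay estimate is known \cite{IP,IR}. We prove it by Nash's method \cite{Nash}, which was developed for nonlocal diffusion in \cite{CM}, and we derive Nash's inequality from an averaging inequality as in \cite{SC}.

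Section \ref{prelim} collects the consequences of the entropy condition, the averaging inequality and the formula for the profile. Section \ref{proofs} contains the proof of Theorem \ref{asimp}.

\section{Preliminaries}\label{prelim}

We write $\|\cdot\|_p$ for the norm of $L^p(\rr)$, $r^\pm=\max\{\pm r,0\}$, $\hat g(\xi)=\int e^{-ix\xi}g(x)\,dx$, and
\[
Lg=J\ast g-g,\qquad
\E(g)=\frac12\iint J(x-y)\big(g(x)-g(y)\big)^2dx\,dy=\frac1{2\pi}\int(1-\hat J)|\hat g|^2d\xi .
\]
A \emph{strip} is a set $[0,T]\times\rr$ with $T<\infty$. The positive constants $c,C$ may depend on $J$, $a$, $q$, $p$ and the initial datum.

\begin{definition}
Let $u\in C([0,\infty),L^1(\rr))$ be bounded on strips, with $u(0)=\varphi$. It is an entropy solution of \eqref{gas} if
\begin{equation}\label{entropy}
\eta(u)_t+\theta(u)_x\leq\eta'(u)Lu\quad\text{in }\mathcal D'((0,\infty)\times\rr)
\end{equation}
for every convex $\eta\in C^1(\rr)$, where $\theta'(r)=aq|r|^{q-1}\eta'(r)$.
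\end{definition}

For each $\varphi\in L^1(\rr)\cap L^\infty(\rr)$ there is exactly one entropy solution, see \cite{LM} and \cite[Section 2]{CIP}. Our proof uses only the definition, through the next lemma.

\begin{lemma}\label{parts}
We have $\int u(t)=M$ for all $t\geq0$. Moreover, for $0\leq s\leq t$, both $v=u^+$ and $v=u^-$ satisfy
\begin{equation}\label{sub}
\int v(t)\zeta\leq\int v(s)\zeta+\int_s^t\!\!\int\big(\zeta Lv+av^q\zeta'\big)
\end{equation}
for every smooth $\zeta=\zeta(x)\geq0$ with $\zeta,\zeta'$ bounded, and
\begin{equation}\label{energy}
\|v(t)\|_p^p+\int_s^t\E(v^{p/2})\leq\|v(s)\|_p^p,\qquad 2\leq p<\infty .
\end{equation}
\end{lemma}

\begin{proof}
If $\eta(0)=\theta(0)=0$, then $\eta(u),\theta(u)\in C([0,\infty),L^1(\rr))$. By the usual cut-offs we may therefore multiply \eqref{entropy} by $\zeta$ and integrate over $(s,t)\times\rr$. The choice $\eta(r)=\pm r$, $\zeta=1$ gives the conservation of mass.

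Since $-u$ is an entropy solution with datum $-\varphi$, it suffices to consider $v=u^+$. Take $\eta(r)=(r^+)^p$ with $p>1$. As $Lu\leq Lv$ on $\{v>0\}$, we get
\[
(v^p)_t+\frac{apq}{p+q-1}(v^{p+q-1})_x\leq pv^{p-1}Lv .
\]
Integrate against $\zeta$ and let $p\downarrow1$. This gives \eqref{sub}, because $Lv\geq0$ on $\{v=0\}$. For \eqref{energy}, take $\zeta=1$ and note that
\[
-p\int v^{p-1}Lv=\frac p2\iint J(x-y)\big(v(x)-v(y)\big)\big(v^{p-1}(x)-v^{p-1}(y)\big)dx\,dy\geq\E(v^{p/2}).
\]
Here we used $(\alpha^{p/2}-\beta^{p/2})^2\leq\frac{p^2}{4(p-1)}(\alpha-\beta)(\alpha^{p-1}-\beta^{p-1})$ for $\alpha,\beta\geq0$, which is the Cauchy--Schwarz inequality for $\int_\beta^\alpha r^{p/2-1}dr$.
\end{proof}

We call \emph{subsolution} any nonnegative $v\in C([0,\infty),L^1(\rr))$ that is bounded on strips and satisfies \eqref{sub} and \eqref{energy}. By \eqref{sub} with $\zeta=1$, its mass $m(t)=\int v(t)$ is nonincreasing. Since $J$ is even, $v(t,-x)$ is a subsolution for the coefficient $-a$.

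Next we compare a function with its averages
\[
\sigma_hg(x)=\frac1h\int_x^{x+h}g(y)\,dy,\qquad h\neq0 .
\]
By Young's inequality, $\|\sigma_hg\|_p\leq\|g\|_p$ and $\|\sigma_hg\|_2^2\leq\|g\|_1^2/|h|$.

\begin{lemma}\label{average}
There is $C=C(J)$ such that, for all $g\in L^2(\rr)$ and $h\neq0$,
\[
\|g-\sigma_hg\|_2^2\leq C(1+h^2)\,\E(g).
\]
\end{lemma}

\begin{proof}
The continuous function $1-\hat J(\xi)=\int J(z)(1-\cos z\xi)\,dz$ is positive for $\xi\neq0$, tends to $1$ at infinity, and satisfies
\begin{equation}\label{symbol}
1-\hat J(\xi)=A\xi^2+o(\xi^2)\quad\text{as }\xi\to0 .
\end{equation}
Hence $1-\hat J(\xi)\geq c\min\{1,\xi^2\}$. The symbol of $I-\sigma_h$ is $\int_0^1(1-e^{irh\xi})\,dr$, whose modulus is at most $\min\{2,|h\xi|\}$. Plancherel's identity gives the claim.
\end{proof}

We now recall the profile. Let $\kappa=b/A$ and
\[
\Psi(r)=\int_0^re^{-\kappa s}ds,\qquad N(x)=\frac1{\sqrt{4\pi A}}\int_{-\infty}^xe^{-y^2/(4A)}dy .
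\]
For $m\geq0$ define $F_m:\rr\to[0,m]$ and $U_m$ by
\[
\Psi(F_m)=\Psi(m)N,\qquad U_m=F_m'=\Psi(m)e^{\kappa F_m}N'.
\]
The function $U_m$ is bounded and continuous, has mass $m$, and is positive everywhere if $m>0$. Since $N(x/\sqrt t)$ solves $w_t=Aw_{xx}$ and $\Psi''=-\kappa\Psi'$, the function $\Phi=F_m(x/\sqrt t)$ solves $\Phi_t-A\Phi_{xx}+b\Phi_x^2=0$. Differentiating in $x$, we recover the well-known solution of \eqref{limit} (see \cite{EZ}):
\begin{equation}\label{uM}
u_M(t,x)=\operatorname{sgn}(M)\,t^{-1/2}\,U_{|M|}(x/\sqrt t).
\end{equation}
We have $F_m=mN$ if $\kappa=0$, and $e^{-\kappa F_m(x)}=N(-x)+e^{-\kappa m}N(x)$ otherwise. So the function $\widetilde F_m$ that corresponds to the coefficient $-a$ satisfies
\begin{equation}\label{reflect}
\widetilde F_m(-x)=m-F_m(x).
\end{equation}

Finally, we need L\'evy's continuity theorem and the usual description of weak convergence of measures. The reference treats probability measures, and one reduces to that case by dividing by the mass (the case $\nu=0$ is trivial).

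\begin{theorem}[\cite{Feller}, Sections VIII.1 and XV.3]\label{levy}
Let $\nu_t,\nu$ be finite nonnegative measures on $\rr$, and let $\nu$ have no atoms. As $t\to\infty$, the following are equivalent:
\begin{enumerate}
\item $\hat\nu_t(\xi)\to\hat\nu(\xi)$ for every $\xi$;
\item $\nu_t(\rr)\to\nu(\rr)$, and $\nu_t((-\infty,x])\to\nu((-\infty,x])$ for every $x$;
\item $\int g\,d\nu_t\to\int g\,d\nu$ for every bounded continuous $g$.
\end{enumerate}
\end{theorem}

\section{Proof of the main result}\label{proofs}

We begin with the decay of the $L^p$-norms.

\begin{theorem}\label{decay}
Every subsolution satisfies $\|v(t)\|_p^p\leq C(1+t)^{-(p-1)/2}$ for $2\leq p<\infty$. In particular,
\begin{equation}\label{integrated}
\int_0^t\|v\|_2^2\leq C\sqrt t,\qquad\text{and}\qquad\int_0^t\|v\|_p^p=o(\sqrt t)\ \text{ as }t\to\infty\ \text{ if }p>2 .
\end{equation}
\end{theorem}

\begin{proof}
Put $g=v(t)^{p/2}$, $y(t)=\|g\|_2^2$ and $\gamma=1/(p-1)$. By \eqref{energy}, $y$ is nonincreasing, and we need only consider times at which $y>0$. H\"older's inequality gives
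\[
\|g\|_1^2\leq m(t)^{p\gamma}y^{1-\gamma}\leq By^{1-\gamma},\qquad B=\max\{m(0)^{p\gamma},y(0)^\gamma\}.
\]
Choose $h=4By^{-\gamma}\geq4$. Then $\|\sigma_hg\|_2\leq\frac12\|g\|_2$, so Lemma \ref{average} yields $y\leq Ch^2\E(g)$, that is, $\E(g)\geq cy^{1+2\gamma}$. By \eqref{energy}, $y'\leq-cy^{1+2\gamma}$ almost everywhere. Thus the nondecreasing function $y^{-2\gamma}$ has derivative at least $2\gamma c$ almost everywhere, and $y(t)^{-2\gamma}\geq y(0)^{-2\gamma}+2\gamma ct$.
\end{proof}

The next proposition says that the Hopf--Cole transform almost linearizes the nonlocal equation. We prove it at the end of the section.

\begin{proposition}\label{main}
Let $v$ be a subsolution, $V(t,x)=\int_{-\infty}^xv(t,y)\,dy$ and $W=\Psi(V)$. There is a function $R$, bounded on strips, such that
\begin{equation}\label{linear}
W_t\leq LW+R\quad\text{in }\mathcal D'((0,\infty)\times\rr)
\end{equation}
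and
\begin{equation}\label{error}
\int_0^t\|R(s)\|_1\,ds=o(\sqrt t)\quad\text{as }t\to\infty .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{asimp}]
Let $v$ be a subsolution, and set
\[
m=\lim_{t\to\infty}m(t),\qquad\rho(t,x)=\sqrt t\,v(t,x\sqrt t).
\]
In Steps 1--3 we show that
\begin{equation}\label{goal}
\rho(t)\to U_m\quad\text{in }L^p(\rr)\text{ as }t\to\infty,\qquad1\leq p<\infty .
\end{equation}
In Step 4 we apply this to $u^+$ and $u^-$.

\medskip
\textbf{Step 1. Convergence of the primitive.}
We claim that
\begin{equation}\label{cdf}
\lim_{t\to\infty}V(t,x\sqrt t)=F_m(x)\quad\text{for every }x\in\rr .
\end{equation}
The operator $e^{tL}$ is the convolution with the even probability measure $\mu_t=e^{-t}\sum_{n\geq0}t^nJ^{\ast n}/n!$, and $\hat\mu_t=e^{-t(1-\hat J)}$. Fix $x\in\rr$ and $\delta,T>0$. For $t>T$, let $\phi$ be the uniform probability density on $[x\sqrt t,(x+\delta)\sqrt t]$. We test \eqref{linear} on $[T,t]\times\rr$ with $\psi(s)=\mu_{t-s}\ast\phi\geq0$. This is allowed by density, since $\psi\in C^1([T,t],L^1(\rr))$, $W$ is bounded and continuous, and $R$ is bounded there. As $\psi_s+L\psi=0$ and $\psi\leq1/(\delta\sqrt t)$, we obtain
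\[
\int W(t)\phi\leq\int\big(\mu_{t-T}\ast W(T)\big)\phi+\frac1{\delta\sqrt t}\int_T^t\|R(s)\|_1\,ds .
\]
Both $W(t)$ and $\mu_{t-T}\ast W(T)$ are nondecreasing in the space variable. Hence, by \eqref{error},
\[
W(t,x\sqrt t)\leq\big(\mu_{t-T}\ast W(T)\big)\big((x+\delta)\sqrt t\big)+o(1).
\]
Now $W(T)$ is the distribution function of a nonnegative measure $\nu$ of mass $\Psi(m(T))$, and $\mu_{t-T}\ast W(T)$ is that of $\mu_{t-T}\ast\nu$. By \eqref{symbol},
\[
\hat\mu_{t-T}(\xi/\sqrt t)\,\hat\nu(\xi/\sqrt t)\to\Psi(m(T))\,e^{-A\xi^2},
\]
and $e^{-A\xi^2}$ is the Fourier transform of $N'$. Theorem \ref{levy} therefore gives
\[
\limsup_{t\to\infty}W(t,x\sqrt t)\leq\Psi(m(T))\,N(x+\delta).
\]
Let $\delta\to0$ and $T\to\infty$. Since $\Psi$ is continuous and strictly increasing, we find
\[
\limsup_{t\to\infty}V(t,x\sqrt t)\leq F_m(x).
\]
Apply this bound to the reflection $v(t,-\,\cdot\,)$ at the point $-x$. By \eqref{reflect}, it becomes
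\[
\limsup_{t\to\infty}\big(m(t)-V(t,x\sqrt t)\big)\leq m-F_m(x).
\]
The two bounds prove \eqref{cdf}.

\medskip
\textbf{Step 2. Convergence in $L^2(\rr)$.}
The density $\rho(t)$ has mass $m(t)$ and distribution function $V(t,x\sqrt t)$. By \eqref{cdf} and Theorem \ref{levy}, $\int\rho(t)U_m\to\|U_m\|_2^2$ and $\hat\rho(t)\to\hat U_m$ pointwise. Expanding $\|\rho(t)-U_m\|_2^2$, we see that it is enough to prove
\begin{equation}\label{norm}
\limsup_{t\to\infty}\|\rho(t)\|_2\leq\|U_m\|_2 .
\end{equation}
Fix $\eps\in(0,1/2)$. The symbol of $\sigma_\eps$ belongs to $L^2(\rr)$ and $|\hat\rho|\leq m(0)$. So, by dominated convergence,
\begin{equation}\label{low}
\lim_{s\to\infty}\|\sigma_\eps\rho(s)\|_2=\|\sigma_\eps U_m\|_2\leq\|U_m\|_2 .
\end{equation}
By \eqref{energy} and Theorem \ref{decay}, $\int_{t/2}^t\E(v)\leq Ct^{-1/2}$. Hence there is $s\in[(1-\eps)t,t]$ with $\E(v(s))\leq C\eps^{-1}t^{-3/2}$. Put $h=\eps\sqrt s$, which exceeds $1$ for large $t$. Lemma \ref{average} then gives $\|v(s)-\sigma_hv(s)\|_2^2\leq C\eps t^{-1/2}$, with $C$ independent of $\eps$. Also $\|\sigma_hv(s)\|_2=s^{-1/4}\|\sigma_\eps\rho(s)\|_2$. Since $\|v\|_2$ is nonincreasing in time,
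\[
\|\rho(t)\|_2=t^{1/4}\|v(t)\|_2\leq t^{1/4}\|v(s)\|_2\leq C\sqrt\eps+(1-\eps)^{-1/4}\|\sigma_\eps\rho(s)\|_2 .
\]
Letting $t\to\infty$, using \eqref{low}, and then letting $\eps\to0$, we obtain \eqref{norm}.

\medskip
\textbf{Step 3. Convergence in $L^p(\rr)$.}
For $p=1$ we use Scheff\'e's argument:
\[
\|\rho(t)-U_m\|_1=m(t)-m+2\int\big(U_m-\rho(t)\big)^+\to0,
\]
because the integrand is bounded by $U_m\in L^1(\rr)$ and tends to zero in $L^2(\rr)$. For $p>1$, Theorem \ref{decay} shows that $\rho(t)$ is bounded in $L^{2p}(\rr)$. Interpolation between $L^1(\rr)$ and $L^{2p}(\rr)$ gives \eqref{goal}.

\medskip
\textbf{Step 4. Conclusion.}
By Lemma \ref{parts}, $u^+$ and $u^-$ are subsolutions whose limiting masses satisfy $m_+-m_-=M$. By \eqref{goal},
\[
\sqrt t\,u^\pm(t,\sqrt t\,\cdot\,)\to U_{m_\pm}\quad\text{in }L^p(\rr),\qquad 1\leq p<\infty .
\]
Since $u^+u^-=0$, the case $p=2$ gives $U_{m_+}U_{m_-}=0$. But $U_m$ is positive everywhere when $m>0$, so one of $m_+,m_-$ is zero. Thus $m_\pm=M^\pm$, and $\sqrt t\,u(t,\sqrt t\,\cdot\,)\to\operatorname{sgn}(M)U_{|M|}$ in $L^p(\rr)$. In view of \eqref{uM}, this is \eqref{lim.t}.
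\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
\textbf{Step I. The inequality for $W$.}
Take $\zeta(x)=\int_x^\infty\phi$ in \eqref{sub}, where $0\leq\phi\in C_c^\infty(\rr)$. By Fubini's theorem, $\int v\zeta=\int V\phi$ and $\int\zeta Lv=\int\phi LV$. Therefore
\[
V_t\leq LV-av^q\quad\text{in }\mathcal D'((0,\infty)\times\rr).
\]
The function $V$ is continuous, $0\leq V\leq m(0)$, and the right-hand side is bounded on strips. Mollify the inequality in $(t,x)$, multiply by $\Psi'>0$ evaluated at the mollified $V$, and pass to the limit. This gives $W_t\leq e^{-\kappa V}(LV-av^q)$, which is \eqref{linear} with
\[
R=e^{-\kappa V}(LV-av^q)-LW .
\]

\medskip
\textbf{Step II. The estimate of $R$.}
If $q>2$, then $\kappa=0$, $W=V$ and $R=-av^q$. So \eqref{error} follows from \eqref{integrated}.

Let $q=2$. For $z\neq0$ put
\[
d_z(t,x)=V(t,x+z)-V(t,x)=z\,\sigma_zv(t,x).
\]
We have $\Psi(V+d)-\Psi(V)=e^{-\kappa V}\Psi(d)$ and $a=\kappa A=\frac\kappa2\int z^2J(z)\,dz$. Hence
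\[
R=e^{-\kappa V}\int_\rr J(z)\,r_z\,dz,\qquad r_z=d_z-\Psi(d_z)-\frac\kappa2z^2v^2 .
\]
Since $|d_z|\leq m(0)$, Taylor's formula gives
\[
|d_z-\Psi(d_z)|\leq Cd_z^2,\qquad\Big|d_z-\Psi(d_z)-\frac\kappa2d_z^2\Big|\leq C|d_z|^3 .
\]
The first bound implies $\|r_z\|_1\leq Cz^2\|v\|_2^2$. By \eqref{integrated},
\begin{equation}\label{dominate}
t^{-1/2}\int_0^t\|r_z\|_1\leq Cz^2\quad\text{for all $z\neq 0$ and $t>0$}.
\end{equation}
The second bound and Lemma \ref{average} imply, with a constant $C_z$ depending on $z$,
\[
\|r_z\|_1\leq C|z|^3\|v\|_3^3+\frac{|\kappa|}2z^2\big\|(\sigma_zv)^2-v^2\big\|_1
\leq C_z\Big(\|v\|_3^3+\|v\|_2\,\E(v)^{1/2}\Big).
\]
By \eqref{integrated} and \eqref{energy}, we have $\int_0^t\|v\|_3^3=o(\sqrt t)$ and
\[
\int_0^t\|v\|_2\,\E(v)^{1/2}\leq\Big(\int_0^t\|v\|_2^2\Big)^{1/2}\Big(\int_0^\infty\E(v)\Big)^{1/2}\leq Ct^{1/4}.
\]
So, for each fixed $z$, the left-hand side of \eqref{dominate} tends to zero as $t\to\infty$. Since $z^2J(z)$ is integrable and $e^{-\kappa V}$ is bounded, dominated convergence in $z$ gives \eqref{error}.
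\end{proof}

\begin{thebibliography}{99}

\bibitem{CM} J. A. Ca\~nizo and A. Molino, \emph{Improved energy methods for nonlocal diffusion problems}, arXiv:1612.08007.

\bibitem{CIP} C. M. Cazacu, L. I. Ignat and A. F. Pazoto, \emph{On the asymptotic behavior of a subcritical convection-diffusion equation with nonlocal diffusion}, arXiv:1506.04418.

\bibitem{Cole} J. D. Cole, \emph{On a quasi-linear parabolic equation occurring in aerodynamics}, Quart. Appl. Math. 9 (1951), 225--236.

\bibitem{DT} A. Dembo and L.-C. Tsai, \emph{Weakly asymmetric non-simple exclusion process and the Kardar--Parisi--Zhang equation}, arXiv:1302.5760.

\bibitem{DFL} M. Di Francesco and C. Lattanzio, \emph{Optimal $L^1$ decay rates to diffusion waves for the Hamer model of radiating gases}, Appl. Math. Lett. 19 (2006), 1046--1052.

\bibitem{EIQ} J. Endal, L. I. Ignat and F. Quir\'os, \emph{Large-time behaviour for anisotropic stable nonlocal diffusion problems with convection}, arXiv:2207.01874.

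\bibitem{EZ} M. Escobedo and E. Zuazua, \emph{Large time behavior for convection-diffusion equations in $\rr^N$}, J. Funct. Anal. 100 (1991), 119--161.

\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{Gar} J. G\"artner, \emph{Convergence towards Burgers' equation and propagation of chaos for weakly asymmetric exclusion processes}, Stochastic Process. Appl. 27 (1988), 233--260.

\bibitem{Hamer} K. Hamer, \emph{Nonlinear effects on the propagation of sound waves in a radiating gas}, Quart. J. Mech. Appl. Math. 24 (1971), 155--168.

\bibitem{Hopf} E. Hopf, \emph{The partial differential equation $u_t+uu_x=\mu u_{xx}$}, Comm. Pure Appl. Math. 3 (1950), 201--230.

\bibitem{II} L. I. Ignat and T. I. Ignat, \emph{Long-time behavior for a nonlocal convection diffusion equation}, arXiv:1609.03800.

\bibitem{IIS} L. I. Ignat, T. I. Ignat and D. Stancu-Dumitru, \emph{A compactness tool for the analysis of nonlocal evolution equations}, arXiv:1301.6019.

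\bibitem{IP} L. I. Ignat and A. F. Pazoto, \emph{Large time behaviour for a nonlocal diffusion - convection equation related with the gas dynamics}, arXiv:1306.1797.

\bibitem{IR} L. I. Ignat and J. D. Rossi, \emph{A nonlocal convection-diffusion equation}, J. Funct. Anal. 251 (2007), 399--437.

\bibitem{LM} C. Lattanzio and P. Marcati, \emph{Global well-posedness and relaxation limits of a model for radiating gas}, J. Differential Equations 190 (2003), 439--465.

\bibitem{Lau} Ph. Lauren\c{c}ot, \emph{Asymptotic self-similarity for a simplified model for radiating gases}, Asymptot. Anal. 42 (2005), 251--262.

\bibitem{Nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.

\bibitem{SC} L. Saloff-Coste, \emph{Aspects of Sobolev-Type Inequalities}, Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
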